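\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1.}\ }
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dtv}{d_{TV}}
\newcommand{\eps}{\varepsilon}

\title[Rare visits of Markov chains]{Rare visits of Markov chains and the largest parts of random compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chains, hitting times, Poisson approximation, extreme values, random compositions}
\subjclass[2020]{60J10, 60F05, 60C05, 05A16}

\begin{document}

\begin{abstract}
Pittel proved that, for a Markov chain on $\N$ with tight rows and Dobrushin coefficient below $1$, the first $k$ hits of a rare set $S$ are within total variation distance $O(k\sup_ip(i,S))$ of those of an independent sequence. He used this to study the $\mu=o(N^{1/2})$ largest of $N$ values. We give a bound that needs neither hypothesis, and that for $k=1$ is exact, up to an absolute factor, for every ergodic chain and every set. Louchard's conjecture follows with no mixing assumption. We then bound the distance between the whole vector of visit counts and a vector of independent Poissons, uniformly in $N$. This yields a dichotomy: the $\mu$ largest values are asymptotically those of an independent sample for every $\mu=o(N)$ if and only if the transition operator is Hilbert--Schmidt. For the random Carlitz and column-convex-animal compositions of $\nu$, the $\mu$ largest parts are at distance of exact order $(\mu/\nu)\ln(2\nu/\mu)$ from their Poisson model, for all $1\le\mu\le\nu$.
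\end{abstract}

\maketitle

\head{1. Introduction}
Let $X(t)$, $t\ge0$, be an ergodic (irreducible, aperiodic, positive recurrent) Markov chain on $\N$, with transition matrix $P=\{p(i,j)\}$ and stationary distribution $\pi$. For a nonempty $S\subseteq\N$, put $T(S)=\min\{t>0:X(t)\in S\}$. The near exponentiality of $T(S)$ for a rare $S$ goes back to Keilson [8] and Aldous [1]. General weak limit theorems for the times and the locations of successive hits can be found in Zweim\"uller [17]. Our subject is the total variation distance $\dtv$, that is, the largest discrepancy between the probabilities of an event.

Let $T_1=T(S)$, let $T_r$ be the time from the $(r-1)$-th hit of $S$ to the $r$-th, and let $L_r$ be the location of the $r$-th hit. If the $X(t)$ were independent, the pairs $(T_r,L_r)$ would be independent too, with the common distribution
\[
\pi(j)\,(1-\pi(S))^{t-1},\qquad t\ge1,\ j\in S. \tag{1.1}
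\]
Let $d_k(i,S)$ be the distance between $\{(T_r,L_r)\}_{r\le k}$, for $X(0)=i$, and $k$ independent pairs with distribution (1.1). Put
\[
D(S)=\sup_i d_1(i,S),\qquad p(S)=\sup_i p(i,S),\qquad [n]^c=\{n+1,n+2,\dots\}.
\]
In this notation, a conjecture of Louchard (see [14]) says that $D([n]^c)\to0$ if $p([n]^c)\to0$ exponentially fast.

\medskip\noindent\textbf{Definition 1.1} (Pittel [14]). The chain is \emph{tight} if $p([n]^c)\to0$.
\medskip

The main result of [14] concerns the tight chains that also satisfy
\[
\sup_{i,j}\dtv\bigl(p(i,\cdot),p(j,\cdot)\bigr)<1. \tag{1.2}
\]
For those chains, as $\pi(S)\to0$,
\[
\sup_i d_k(i,S)=O\bigl(k\,p(S)\bigr). \tag{1.3}
\]
From (1.3) Pittel derived the distribution of the $\mu$ largest among $X(1),\dots,X(N)$, with an error term that requires $\mu=o(N^{1/2})$. He also found the distribution of the $\mu$-th largest part of two random compositions of $\nu$: the Carlitz composition, for $\mu=o(\nu^{1/2})$, and the column-convex-animal (cca) composition, for $\mu=o(\ln\nu)$. Later Bender, Canfield and Gao [5] treated a wide class of compositions, including the Carlitz ones. They showed that the multiplicities of the parts are asymptotically independent Poissons down to a level $\omega(\nu)$ below the typical maximum, for some unspecified $\omega(\nu)\to\infty$.

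Is (1.2) needed? What is the true size of the error in (1.3)? How large can $\mu$ be, and for which chains?

Here is what we prove. For $t\ge1$ let $r_t(i,j)=p^t(i,j)-\pi(j)$, and define
\[
\Delta_i(S)=\sum_{t\ge1}\sum_{j\in S}|r_t(i,j)|,\qquad
\Delta(S)=\sup_i\Delta_i(S),\qquad
\bar\Delta(S)=\sum_{i\in S}\frac{\pi(i)}{\pi(S)}\Delta_i(S).
\]
For every ergodic chain and every $S$ we show that
\[
\tfrac1{32}\min\{1,\Delta(S)\}\le D(S)\le2\Delta(S),\qquad d_k(i,S)\le 2k\Delta(S). \tag{1.4}
\]
It follows that (1.3) holds without (1.2), so that Louchard's conjecture is true as stated. It also follows that tightness is necessary for $D([n]^c)\to0$. The sum $\bar\Delta(S)$ is known from Stein's method. Barbour, Holst and Janson [3, Ch.~8] used it for the total number of visits of a stationary chain, and Pek\"oz [13] for its hitting time; see Daly and Lef\`evre [6] for other initial distributions. The upper bounds in (1.4) are joint time--location versions of those estimates. We have not seen the lower bound before.

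The factor $k$ in (1.3) cannot be reduced in general, and it is this factor that stops $\mu$ at $N^{1/2}$. Our principal result is that it disappears once the times and the order of the hits are forgotten. Let $V_j$ be the number of $t\in[1,N]$ with $X(t)=j$, and let $V_N(S)=(V_j)_{j\in S}$. Let $Z_N(S)$ be a vector of independent Poissons with means $N\pi(j)$, $j\in S$. Define
\[
h_t(S)=\Bigl(\sum_{i,j\in S}\frac{\pi(i)}{\pi(j)}\,r_t(i,j)^2\Bigr)^{1/2},\qquad H(S)=\sum_{t\ge1}h_t(S).
\]
Then, for $X(0)=i$ and \emph{all} $N$,
\[
\dtv\bigl(V_N(S),Z_N(S)\bigr)\le\Delta_i(S)+10\bigl(\pi(S)+H(S)\bigr). \tag{1.5}
\]
For sums of independent vectors, Barbour [2] obtained a multivariate bound with a factor logarithmic in the expected number of visits. Roos [15], [16] removed that factor by Kerstan's method [9]. We borrow Kerstan's expansion and Roos's use of Charlier polynomials, and combine them with a decomposition of the time axis into correlated clusters. The earlier Markov chain bounds known to us deal with the total count ([3], Erhardsson [7]), or depend on the dimension (Barbour and Xia [4]).

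The bound (1.5) leads to a criterion. The $\mu$ largest among $X(1),\dots,X(N)$ are within distance $o(1)$ of the $\mu$ largest in an independent sample from $\pi$, for every $\mu=o(N)$, if and only if
\[
\Gamma:=\sum_{i,j}\frac{\pi(i)}{\pi(j)}\,p(i,j)^2<\infty. \tag{1.6}
\]
Louchard's hypothesis implies (1.6), and so does $\sum_np([n]^c)<\infty$. No weaker bound on $p([n]^c)$ does.

For both compositions we prove that the multiplicities of the parts above $n$ are asymptotically independent Poissons if and only if $n\to\infty$, however slowly, and we find the distance asymptotically for $n=o(\nu)$. The vector of the $\mu$ largest parts turns out to be at a distance of exact order
\[
\frac\mu\nu\,\ln\frac{2\nu}\mu,\qquad 1\le\mu\le\nu, \tag{1.7}
\]
from its Poisson counterpart. Thus the full range is $\mu=o(\nu)$.

The bound for $k\ge2$ in (1.4), and the bound (1.5), have the right order for the examples in Sections 2 and 4. We do not claim that they have the right order for every individual chain.

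Section 2 contains the proof of (1.4) and its consequences for tight chains. Section 3 is devoted to (1.5) and the criterion (1.6). Section 4 deals with the compositions: we recall the known facts in 4.1, study the multiplicities in 4.2, and prove (1.7) in 4.3.

\head{2. Hits of an arbitrary set}
In Sections 2 and 3 we write $\sigma=\pi(S)$, and often drop the argument $S$. Any countable set can serve as the state space.

\begin{claim}{Theorem 2.1}
For every ergodic chain, every nonempty $S$, every state $i$ and every $k\ge1$,
\[
d_k(i,S)\le\Delta_i(S)+(2k-1)\bar\Delta(S). \tag{2.1}
\]
Furthermore,
\[
\tfrac1{32}\min\{1,\Delta(S)\}\le D(S)\le2\Delta(S). \tag{2.2}
\]
\end{claim}

\noindent\textbf{Proof of Theorem 2.1.}
We use formal power series in $z$ whose coefficients are row vectors indexed by $S$. Let $T=T(S)$, and let $F_i$, $G_i$, $R_i$ be the series whose $j$-th components are
\[
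\sum_{t\ge1}z^t\,\PP_i\{T=t,\,X(T)=j\},\qquad \sum_{t\ge1}z^tp^t(i,j),\qquad \sum_{t\ge1}z^tr_t(i,j).
\]
Let $F,G,R$ be the $S\times S$ matrices formed by these rows for $i\in S$. Let $F_\pi,G_\pi$ be the averages of $F_i,G_i$ with respect to $\pi$. With $\pi_S=(\pi(j))_{j\in S}$, we have
\[
G_\pi=\frac{z}{1-z}\,\pi_S,\qquad G_i=G_\pi+R_i,
\]
and the generating function of (1.1) is $F_*=z\pi_S/(1-(1-\sigma)z)$.

The norm of a row is the sum of the absolute values of all its coefficients. The norm of a matrix is the supremum of the norms of its rows. These norms are submultiplicative, and
\[
\|F_i\|=1,\qquad\|R_i\|=\Delta_i,\qquad\|F_i-F_*\|=2d_1(i,S).
\]
Splitting a path at its first visit to $S$, or at its last visit before the final step, gives
\[
G_i=F_i(I+G),\qquad G_i=F_i+G_iF. \tag{2.3}
\]

(a) By the second identity in (2.3),
\[
F_\pi=G_\pi(I-F),\qquad F_i=F_\pi+R_i(I-F).
\]
Hence $\pi_SF=\sigma F_\pi+\pi_SR(I-F)$, and
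\[
(1-z)F_\pi=z\pi_S(I-F)=z\pi_S-z\sigma F_\pi-z\pi_SR(I-F).
\]
Solving for $F_\pi$, we get $F_\pi=F_*-F_*R(I-F)$. Therefore
\[
F_i-F_*=(R_i-F_*R)(I-F). \tag{2.4}
\]
Since $\|I-F\|\le2$ and $\|F_*R\|\le\bar\Delta$, this proves (2.1) for $k=1$, and the upper bound in (2.2).

For $0\le r\le k$, consider a sequence of $k$ pairs in which the first $r$ are drawn independently from (1.1), and the others are generated by the chain, started at the $r$-th location (at $i$, if $r=0$). By the strong Markov property, sequences number $r$ and $r+1$ differ only in the rule for drawing the $(r+1)$-th pair. Their distance is at most $d_1(i,S)$ for $r=0$. For $r\ge1$ it is at most
\[
\sum_{j\in S}\frac{\pi(j)}{\sigma}\,d_1(j,S)\le2\bar\Delta.
\]
Adding these bounds gives (2.1).

(b) For the lower bound we may assume that $D\le1/8$. Let $B_i=F_i-F_\pi$, so that $\|B_i\|\le4D$, and let $\mathbf e$ be the column of ones. By the first identity in (2.3),
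\[
R_i=B_i(I+G)=B_i+(B_i\mathbf e)\frac z{1-z}\,\pi_S+B_iR. \tag{2.5}
\]
Put $\eps_t=\sup_i|\PP_i\{T>t\}-(1-\sigma)^t|$; clearly $\eps_t\le D$. The middle term in (2.5) has norm
\[
\sigma\sum_{t\ge0}\bigl|\PP_i\{T>t\}-\PP_\pi\{T>t\}\bigr|\le2\sigma\sum_{t\ge0}\eps_t.
\]
Let $L=\lceil1/\sigma\rceil\le2/\sigma$. Then $\PP_i\{T>L\}\le e^{-1}+1/8<1/2$, and the Markov property at time $L$ yields
\[
\eps_{t+L}\le\tfrac12\eps_t+(1-\sigma)^tD.
\]
So every partial sum $\Sigma$ of the $\eps_t$ satisfies $\Sigma\le LD+\Sigma/2+D/\sigma$. Hence $\sum_t\eps_t\le6D/\sigma$, and the middle term has norm at most $12D$.

Let $\Delta^{(M)}\le 2M$ be defined like $\Delta$, but with $t\le M$ only. Truncating (2.5) at degree $M$, we find that
\[
\Delta^{(M)}\le16D+4D\Delta^{(M)}\le16D+\tfrac12\Delta^{(M)}.
\]
Letting $M\to\infty$ gives $\Delta\le32D$. \qed

\medskip
For a tight chain a single step determines the order of $D(S)$. Define
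\[
\delta(S)=\sup_i\sum_{j\in S}|p(i,j)-\pi(j)|,\qquad
\gamma_t=\sup_i\sum_j|p^t(i,j)-\pi(j)|,\qquad \tau=\sum_{t\ge0}\gamma_t.
\]
Since $\pi(S)\le p(S)$, we have $p(S)-\pi(S)\le\delta(S)\le2p(S)$.

\begin{claim}{Corollary 2.2}
If the chain is tight, then $\tau<\infty$ and, for all $S$, $i$ and $k$,
\[
\tfrac12\delta(S)\le D(S)\le2\tau\delta(S),\qquad d_k(i,S)\le2k\tau\delta(S)\le4k\tau\,p(S).
\]
In particular, $D(S_n)\to0$ whenever $\pi(S_n)\to0$. Conversely, if $D([n]^c)\to0$, then the chain is tight.
\end{claim}

\noindent\textbf{Proof of Corollary 2.2.}
The finiteness of $\tau$ is a standard Doeblin-type fact. For every $n$,
\[
\gamma_{t+1}\le2p([n]^c)+\max_{l\le n}\sum_j|p^t(l,j)-\pi(j)|,
\]
so that $\gamma_t\to0$. As $\gamma_{s+t}\le\gamma_s\gamma_t$, the convergence is exponential. Next,
\[
r_t(i,j)=\sum_l\bigl(p^{t-1}(i,l)-\pi(l)\bigr)r_1(l,j), \tag{2.6}
\]
whence $\Delta(S)\le\tau\delta(S)$, and Theorem 2.1 gives the upper bounds. If $\pi(S_n)\to0$, then $S_n$ eventually avoids each finite set, and so $p(S_n)\to0$.

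For any chain, comparing the coefficients of $z$ in $F_i$ and $F_*$ gives $2D(S)\ge\delta(S)\ge p(S)-\pi(S)$. This proves the lower bound and the converse. \qed

\medskip\noindent\textbf{Note.}
Take the Carlitz chain of Section 4.1 and $S=[n]^c$. Here $p(j,j)=0$, $\pi(n+1)\ge c\sigma$ and $p(S)=O(\sigma)$. The events
\[
\{T_{2r}=1,\ L_{2r-1}=L_{2r}=n+1\},\qquad r\le k/2,
\]
are impossible for the chain. Under (1.1) they are independent, each of probability at least $c^2\sigma$. So $d_k(i,S)$ has exact order $\min\{1,k\sigma\}$ for $k\ge2$. The $\mu$ largest of $N$ values involve about $\mu$ hits of a set with $\sigma$ about $\mu/N$. No approximation of the hit sequence by (1.1) can therefore take us beyond $\mu=o(N^{1/2})$.

\head{3. Visit counts and extreme values}
We now discard the times of the hits.

\begin{claim}{Theorem 3.1}
For every ergodic chain, every nonempty $S$, every $N\ge1$ and $X(0)=i$,
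\[
\dtv\bigl(V_N(S),Z_N(S)\bigr)\le\Delta_i(S)+10\bigl(\pi(S)+H(S)\bigr). \tag{3.1}
\]
For the stationary chain the term $\Delta_i(S)$ can be omitted.
\end{claim}

\noindent\textbf{Proof of Theorem 3.1.}
Consider the power series in commuting variables $x_j$, $j\in S$, with absolutely summable coefficients. They form a Banach algebra, with $\|w\|$ the sum of the absolute values of the coefficients of $w$. A probability generating function has norm $1$, and $\dtv$ is half the norm of the difference of two such functions. Put $x_j=1$ for $j\notin S$, and
\[
u_j=x_j-1,\qquad a=\sum_{j\in S}\pi(j)u_j,\qquad \Phi_N=\E_\pi\prod_{t=1}^Nx_{X(t)}.
\]
Thus $\Phi_N$ is the generating function of $V_N(S)$ for the stationary chain, and $e^{Na}$ is that of $Z_N(S)$.

(a) Telescoping the product, we have
\[
\E_i\prod_{t=1}^Nx_{X(t)}=1+\sum_{t=1}^N\sum_{j\in S}p^t(i,j)\,u_j\,\E_j\prod_{s=1}^{N-t}x_{X(s)}.
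\]
The same formula, with $\pi(j)$ in place of $p^t(i,j)$, holds for $\Phi_N$. The two series differ in norm by at most $2\Delta_i$. So it remains to treat the stationary chain, and we may assume that
\[
\eta:=\sigma+H\le1/10.
\]

(b) We need a norm that records how much a series is smoothed by Poisson noise:
\[
\|w\|_*=\sup_{M\ge0}\,(M+1)\,\|we^{Ma}\|,\qquad M\text{ real}.
\]
Clearly $\|vw\|_*\le\|v\|\,\|w\|_*$. For a function $f$ on $S\times S$, write $\|f\|_2^2=\sum_{i,j\in S}\pi(i)\pi(j)f(i,j)^2$.

\begin{claim}{Lemma 3.2}
Let $w=\sum_{i,j\in S}\pi(i)\pi(j)f(i,j)u_iu_j$, where $\|f\|_2<\infty$. Then $\|we^{Ma}\|\le\sqrt2\,\|f\|_2/M$ for $M>0$. If $\sigma\le1/10$, then $\|w\|_*\le2\|f\|_2$.
\end{claim}

\noindent\textbf{Proof of Lemma 3.2.}
By Cauchy--Schwarz, $\|w\|\le4\sigma\|f\|_2$. So we may take $f$ finitely supported. We may also take it symmetric, since symmetrization preserves $w$ and does not increase $\|f\|_2$.

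Let $\xi_j$ be independent Poissons with means $\lambda_j=M\pi(j)$. Multiplying $e^{Ma}$ by $u_iu_j$ multiplies the coefficient of $\prod_l x_l^{\xi_l}$ by
\[
C_{ij}=\frac{(\xi_i-\lambda_i)(\xi_j-\lambda_j)-\delta_{ij}\xi_i}{\lambda_i\lambda_j}.
\]
These Charlier polynomials, for $i\le j$, are orthogonal, and $\E C_{ij}^2=(1+\delta_{ij})/(\lambda_i\lambda_j)$. Consequently
\[
\|we^{Ma}\|^2\le\E\Bigl(\sum_{i,j}\pi(i)\pi(j)f(i,j)C_{ij}\Bigr)^2=\frac{2\|f\|_2^2}{M^2}.
\]
Finally, $(M+1)\|we^{Ma}\|\le(\sqrt2+4\sigma)\|f\|_2$. \qed

\medskip
(c) Expand $\prod_t(1+u_{X(t)})$. Then $\Phi_N$ becomes a sum, over all sets of marked times $t_1<\dots<t_s$ in $[1,N]$, of
\[
\sum_{j_1,\dots,j_s\in S}\pi(j_1)\prod_{l<s}p^{t_{l+1}-t_l}(j_l,j_{l+1})\prod_{l\le s}u_{j_l}.
\]
Replace each $p^g(i,j)$ by $\pi(j)+r_g(i,j)$, and multiply out. Call two consecutive marked times \emph{linked} if the summand $r_g$ is chosen between them. Every term factors over the maximal groups of linked times.

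An isolated marked time contributes $a$. A group of $s\ge2$ times, with gaps $\mathbf g=(g_1,\dots,g_{s-1})$, spans an interval of $1+g_1+\dots+g_{s-1}$ times. It contributes
\[
w_{\mathbf g}=\sum_{j_1,\dots,j_s\in S}\ \prod_{l<s}f_{g_l}(j_l,j_{l+1})\prod_{l\le s}\pi(j_l)u_{j_l},\qquad f_g(i,j):=\frac{r_g(i,j)}{\pi(j)}.
\]
The intervals spanned by different groups are disjoint. Each time outside them is either unmarked, or marked and isolated, with no constraint between these choices. So each such time contributes
\[
1+a=e^a+w_0,\qquad w_0:=-a^2\int_0^1(1-y)e^{ya}\,dy.
\]
Thus $\Phi_N$ is a sum over the tilings of $[1,N]$ by \emph{free} tiles, of length $1$ and weight $e^a$, and \emph{defects}. A defect $c$ has weight $w_c$, where either $c=0$, with length $1$, or $c=\mathbf g$. Listing the defects from left to right, we obtain
\[
\Phi_N=e^{Na}+\sum_{m\ge1}\ \sum_{c_1,\dots,c_m}\binom{F+m}{m}e^{Fa}\prod_{l=1}^mw_{c_l}. \tag{3.2}
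\]
Here $F$ is $N$ minus the total length of the defects, and only the terms with $F\ge0$ are present.

(d) Let us bound the defects. Lemma 3.2, for $f\equiv1$, gives $\|w_0\|_*\le\sigma$. Since $\|f_g\|_2=h_g$, it also gives $\|w_{(g)}\|_*\le2h_g$.

For $s\ge3$ we smooth a group through its two \emph{end} points. Put
\[
A(j)^2=\sum_{i\in S}\pi(i)f_{g_1}(i,j)^2,\qquad B(j)^2=\sum_{i\in S}\pi(i)f_{g_{s-1}}(j,i)^2.
\]
Fix $j_2,\dots,j_{s-1}$, and apply Lemma 3.2 to the sum over $j_1,j_s$. The function involved has norm $A(j_2)B(j_{s-1})$. Each of the other factors $u_{j_l}$ has norm $2$. Therefore
\[
\|w_{\mathbf g}\|_*\le2^{s-1}\!\!\sum_{j_2,\dots,j_{s-1}\in S}\!\!A(j_2)B(j_{s-1})\prod_{l=2}^{s-2}|f_{g_l}(j_l,j_{l+1})|\prod_{l=2}^{s-1}\pi(j_l).
\]
The sum is the inner product, in $L^2(S,\pi)$, of $A$ with the image of $B$ under $s-3$ integral operators. The norms of $A$ and $B$ are $h_{g_1}$ and $h_{g_{s-1}}$, and the operator with kernel $|f_g|$ has norm at most $h_g$. So, for every $s\ge2$,
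\[
\|w_{\mathbf g}\|_*\le\prod_{l<s}(2h_{g_l}). \tag{3.3}
\]
It follows that
\[
\kappa:=\sum_c\|w_c\|_*\le\sigma+\frac{2H}{1-2H}\le\frac52\,\eta\le\frac14.
\]

(e) In a term of (3.2), give each defect a share $e^{Fa/m}$ of the free tiles. The norm of the term is then at most
\[
\frac{(F+m)^m}{m!}\Bigl(\frac m{F+m}\Bigr)^m\prod_l\|w_{c_l}\|_*\le e^{m-1}\prod_l\|w_{c_l}\|_*. \tag{3.4}
\]
Summing, we get $\|\Phi_N-e^{Na}\|\le\kappa/(1-e\kappa)\le8\eta$. This proves the theorem. \qed

\medskip
The proof gives a second-order formula as well. By (3.3) and (3.4), the terms with $m\ge2$, and those with $m=1$ and $s\ge3$, have total norm $O(\eta^2)$. So, for $\eta\le1/10$ and with an absolute constant,
\[
\Bigl\|\Phi_N-e^{Na}-\sum_{g=1}^{N-1}(N-g)\,w_{(g)}e^{(N-g-1)a}\Bigr\|=O(\sigma+\eta^2), \tag{3.5}
\]
and the $g$-th summand has norm at most $2h_g$.

\medskip\noindent\textbf{Note.}
Suppose that $p(i,j)\le K\pi(j)$ for all $i,j$, as is the case for both chains of Section 4.1. By (2.6), $|r_t(i,j)|\le(K+1)\gamma_{t-1}\pi(j)$. The right side of (3.1) is then $O(\pi(S))$, uniformly in $N$ and $i$.

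\medskip
Next we find the chains for which the Poisson approximation holds uniformly in $N$. Fix $X(0)=i$. Let $e_{N,\mu}$ be the distance between the vector of the $\mu$ largest among $X(1),\dots,X(N)$ and the same vector for $N$ independent variables with distribution $\pi$. Recall $\Gamma$ from (1.6).

\begin{claim}{Theorem 3.3}
Let the chain be ergodic.

{\rm(i)} If $\Gamma<\infty$, then $\sup_N\dtv(V_N(S_n),Z_N(S_n))\to0$ whenever $\pi(S_n)\to0$, and $e_{N,\mu}\to0$ whenever $\mu=o(N)$. For a tight chain both limits are uniform in $i$.

{\rm(ii)} If $\Gamma=\infty$, then $\lim_{N\to\infty}\dtv(V_N([n]^c),Z_N([n]^c))=1$ for every $n$, and $e_{N,\mu}\to1$ for some $\mu=o(N)$.
\end{claim}

\noindent\textbf{Proof of Theorem 3.3.}
(i) Let $Q$ be the operator on $L^2(\pi)$ with matrix $r_1(i,j)$. Then $Q^t$ has matrix $r_t(i,j)$, operator norm at most $1$, and Hilbert--Schmidt norm $h_t(\N)$. Also $h_1(\N)^2=\Gamma-1$, so $Q$ is compact.

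By ergodicity $Q^t\to0$ on the finitely supported functions, and hence strongly. Compactness then gives $Q^tQ\to0$ in operator norm. So the operator norm of $Q^t$ decays exponentially, and
\[
H(\N)\le h_1(\N)\sum_{t\ge0}\|Q^t\|_{op}<\infty.
\]
By dominated convergence $H(S_n)\to0$. By Cauchy--Schwarz,
\[
\Delta_i(S_n)\le\bigl(\pi(S_n)/\pi(i)\bigr)^{1/2}H(\N)\to0.
\]
For a tight chain we can use $\Delta(S_n)\le\tau\delta(S_n)\to0$ instead. The first claim now follows from (3.1).

Let $S=[n]^c$. If $S$ receives at least $\mu$ visits, then the counts on $S$ determine the $\mu$ largest values. Apply (3.1) to the chain, and to the independent sample, for which $\Delta=H=0$. We get
\[
e_{N,\mu}\le\Delta_i(S)+10H(S)+20\sigma+\PP\{\mathrm{Bin}(N,\sigma)<\mu\}.
\]
Let $N\to\infty$, and then $n\to\infty$.

(ii) Every row and every column of the array in (1.6) has sum at most $1$, because $\sum_j\pi(j)p(j,l)=\pi(l)$. So the sum in (1.6) still diverges if both indices are required to exceed $o:=n+1$. For a finite set $J$ of states above $o$, consider the statistics
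\[
U_j=\frac{V_j-V_o\,\pi(j)/\pi(o)}{\sqrt{N\pi(j)}},\qquad j\in J.
\]
Put $v_j=(\pi(j)/\pi(o))^{1/2}$, so that $|v|^2\le1/\pi(o)$. For the Poisson vector, and for the independent sample, $U$ is asymptotically centered normal with covariance $\Sigma_0=I+vv^T$.

For the chain, let $W_j$ be the number of visits to $j$ between two successive visits to $o$. It has a geometric tail and mean $\pi(j)/\pi(o)$. The excursions from $o$ are independent, and $V_o/N\to\pi(o)$. By the central limit theorem for a random number of summands, $U$ is asymptotically centered normal with covariance
\[
\Sigma(j,l)=\frac{\pi(o)\operatorname{Cov}(W_j,W_l)}{\sqrt{\pi(j)\pi(l)}}.
\]
Now $W_jW_l-\delta_{jl}W_j$ is at least the number of transitions $j\to l$ in the excursion. That number has mean $p(j,l)\pi(j)/\pi(o)$. Hence
\[
\Sigma=I+\Lambda-vv^T,\qquad \Lambda(j,l)\ge\bigl(\pi(j)/\pi(l)\bigr)^{1/2}p(j,l).
\]
As $J$ exhausts the states above $o$, the Hilbert--Schmidt norm of $\Lambda$ tends to infinity. The norm of $vv^T$, and the operator norm of $\Sigma_0$, stay bounded. Therefore the eigenvalues $\beta_l$ of $\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$ satisfy
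\[
s^2:=\sum_l(\beta_l-1)^2\to\infty.
\]
Since $\beta_l\le1+s$, the Hellinger affinity of the two normal distributions is
\[
\prod_l\Bigl(1+\frac{(\beta_l-1)^2}{4\beta_l}\Bigr)^{-1/4}\le\Bigl(1+\frac{s^2}{4(1+s)}\Bigr)^{-1/4}\to0.
\]
(It is $0$ if some $\beta_l=0$.) So the distance between them tends to $1$. The total variation distance is lower semicontinuous under weak convergence. Thus, as $N\to\infty$, the distance from $V_N([n]^c)$ tends to $1$, both to $Z_N([n]^c)$ and to the counts of the independent sample.

Choose $n=n(N)\to\infty$ so slowly that the latter distance still tends to $1$, and that, with probability tending to $1$, both sequences visit $[n]^c$ fewer than $\mu:=\lceil2N\pi([n]^c)\rceil$ times. On that event the $\mu$ largest values determine the counts on $[n]^c$. So $e_{N,\mu}\to1$, while $\mu=o(N)$. \qed

\begin{claim}{Corollary 3.4}
Let $1>\eps_1\ge\eps_2\ge\dots>0$. The conclusions of Theorem 3.3(i) hold for all ergodic chains with $p([n]^c)\le\eps_n$, $n\ge1$, if and only if $\sum_n\eps_n<\infty$.
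\end{claim}

\noindent\textbf{Proof of Corollary 3.4.}
For such a chain, $\Gamma\le\sum_j\sup_ip(i,j)\le1+\sum_n\eps_n$. For the converse, take $p(j,j+1)=\eps_j$ and $p(j,1)=1-\eps_j$. Then $p([n]^c)=\eps_n$ and $\pi(j+1)=\eps_j\pi(j)$, so that $\Gamma\ge\sum_j\eps_j$. \qed

\medskip
For $\eps_n=1/(n+1)$ the last chain is tight and satisfies (1.2). So the hypotheses of [14] do not suffice for the range $\mu=o(N)$.

\head{4. Two random constrained compositions}
In this section $c$, $C$, and the constants implied by $O(\cdot)$ and $\asymp$, are positive and depend only on the model.

\head{4.1. Definitions and known facts}
A composition of $\nu$ is a sequence $\mathbf y=(y_1,\dots,y_m)$ of positive integers with sum $\nu$. In both models $\mathbf y$ has probability proportional to $\prod_{l<m}\omega(y_l,y_{l+1})$. For the Carlitz composition, $\omega(i,k)=\mathbf 1(i\ne k)$. For the cca composition, $\omega(i,k)=i+k-1$, which is the number of ways to attach a column of height $k$ to a column of height $i$.

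The associated chains come from Louchard [10] and Louchard and Prodinger [11]; see [14, Section 4.1]. In the Carlitz case, $z_*=0.57\dots$ is the root in $(0,1)$ of $\sum_{k\ge1}z^k/(1+z^k)=1$, and $\psi(k)=1/(1+z_*^k)$. In the cca case, $z_*=0.31\dots$ is the real root of $4z^3-7z^2+5z-1$, and
\[
\psi(k)=k+\frac{1-z_*}{z_*}-\frac1{1-z_*}=k+0.75\dots.
\]
In each case
\[
\pi_1(k)=z_*^k\psi(k),\qquad p(i,k)=\omega(i,k)\,z_*^k\,\frac{\psi(k)}{\psi(i)},\qquad \pi(k)=A^{-1}z_*^k\psi(k)^2
\]
are a probability distribution, a stochastic matrix, and its stationary distribution; $A$ is the normalizing constant. Put
\[
\alpha=\Bigl(\sum_kk\pi(k)\Bigr)^{-1},\qquad\sigma_n=\alpha\,\pi([n]^c).
\]
These formulas show that $\psi\ge1/2$, that $p(i,1)\ge z_*/2$ for $i\ge2$, and that
\[
p(i,k)\le C\pi(k),\qquad\pi_1(k)\le C\pi(k),\qquad\pi(n+l)\le Cl^2z_*^l\,\sigma_n\quad(l\ge1). \tag{4.1.1}
\]
Also $\sigma_n\asymp n^bz_*^n$, where $b=0$ for the Carlitz model and $b=2$ for the cca model.

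By the \emph{Poisson model} we mean the random multiset in which the multiplicities of $k=1,2,\dots$ are independent Poissons with means $\alpha\nu\pi(k)$.

\head{4.2. Multiplicities of the large parts}
Let $d(\nu,n)$ be the distance between the vectors of multiplicities of all $k>n$ in the random composition and in the Poisson model.

\begin{claim}{Theorem 4.2.1}
Let $\lambda=\nu\sigma_n$, and let $\xi$ be Poisson with mean $\lambda$. For both compositions, uniformly for $1\le n\le\nu/4$,
\[
d(\nu,n)=\frac n{2\nu}\,\E\bigl|(\xi-\lambda)^2-\lambda\bigr|+O\Bigl(\sigma_n\Bigl(1+\frac{n^2}\nu\Bigr)\Bigr). \tag{4.2.1}
\]
The first term on the right is of exact order $n\sigma_n$. In particular, as $\nu\to\infty$, we have $d(\nu,n)\to0$ if and only if $n\to\infty$.
\end{claim}

\noindent\textbf{Proof of Theorem 4.2.1.}
We read the composition one unit cell at a time, so that $\nu$ becomes a time horizon.

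(a) The \emph{cell chain} $\tilde X(t)$, $t\ge1$, has states $(k,r)$, $0\le r<k$. Here $k$ is the current part and $r$ is the number of its cells still to come. Write $\hat k=(k,k-1)$. The chain moves from $(k,r)$ to $(k,r-1)$ if $r\ge1$, and from $(i,0)$ to $\hat k$ with probability $p(i,k)$. It starts at $\hat k$ with probability $\pi_1(k)$. Denote its transition matrix by $\tilde P$.

This chain is irreducible, with stationary distribution $\tilde\pi(k,r)=\alpha\pi(k)$. It is aperiodic, since it can return to $(1,0)$ in three steps and in four.

We use the following case of Meyn and Tweedie [12, Theorem 15.0.1]. Let an irreducible aperiodic chain satisfy $\tilde PV\le\beta^{-1}V+C\mathbf 1_B$, with $1\le V<\infty$ and $\beta>1$. Suppose that, from the states of $B$, some fixed state is reached within a fixed number of steps with probability bounded away from $0$. Then $\|\tilde P^t(x,\cdot)-\tilde\pi\|_1\le CV(x)\rho^t$ for some $\rho<1$.

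Take $B=\{r=0\}$ and $V(k,r)=\beta^r$, with $1<\beta<1/z_*$. The drift inequality follows from (4.1.1). From $B$, the state $(1,0)$ is reached within three steps with probability at least $c$. Since $V=1$ on $B$, and $\hat k$ leads to $B$ in $k-1$ steps,
\[
\|\tilde P^t(\hat k,\cdot)-\tilde\pi\|_1\le C\rho^{t-k},\qquad t\ge0. \tag{4.2.2}
\]
Increasing $\rho$, we may assume that $z_*<\rho^2<1$. Then (4.1.1) gives
\[
\sum_{k>n}\pi(k)\rho^{n-k}\le\sum_{k>n}\pi(k)\rho^{2(n-k)}=O(\sigma_n). \tag{4.2.3}
\]
Also, the distribution of $\tilde X(t)$ is within $O(\rho^t)$ of $\tilde\pi$. For any distribution $q$, by (4.1.1),
\[
|q\tilde P(\hat k)-\tilde\pi(\hat k)|\le C\pi(k)\,\|q-\tilde\pi\|_1 .
\]
Hence, for $t\ge1$,
\[
|\tilde P^t(\hat i,\hat k)-\tilde\pi(\hat k)|\le C\pi(k)\rho^{t-i},\qquad
|\PP\{\tilde X(t)=\hat k\}-\tilde\pi(\hat k)|\le C\pi(k)\rho^t. \tag{4.2.4}
\]

(b) We apply the notation of Section 3 to the cell chain and the set $S=\{\hat k:k>n\}$. Thus $\sigma=\sigma_n$, and $e^{\nu a}$ is the generating function for the Poisson model. Let $\Psi$ be the generating function for the composition. We shall prove that
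\[
\Psi=e^{\nu a}-n\,(a+\nu a^2)\,e^{\nu a}+O\bigl(\sigma(1+n^2/\nu)\bigr). \tag{4.2.5}
\]
Here and below, a remainder is estimated in norm.

The first $\nu$ steps of the cell chain spell out a given composition $\mathbf y$ of $\nu$ with probability
\[
\pi_1(y_1)\prod_{l<m}p(y_l,y_{l+1})=z_*^\nu\,\psi(y_m)\prod_{l<m}\omega(y_l,y_{l+1}).
\]
Let $\phi(k,r)$ be proportional to $\mathbf 1(r=0)/\psi(k)$, with $\tilde\pi$-mean $1$. It is a bounded function. Put $\phi_\nu=\phi(\tilde X(\nu))$ and $m_\nu=\E\phi_\nu$. Then $m_\nu>0$ and $m_\nu=1+O(\rho^\nu)$, and the random composition is the cell chain reweighted by $\phi_\nu/m_\nu$. A part above $n$ must begin by time $N:=\nu-n$. So, with $\chi_t=x_{\tilde X(t)}$,
\[
m_\nu\Psi=\E\Bigl[\phi_\nu\prod_{t\le N}\chi_t\Bigr].
\]

First we change the initial distribution. Write $\prod_t\chi_t=1+\sum_t(\chi_t-1)\prod_{t<s\le N}\chi_s$, and condition on $\tilde X(t)$. By the second bound in (4.2.4),
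\[
m_\nu\Psi=\E_{\tilde\pi}\Bigl[\phi_\nu\prod_{t\le N}\chi_t\Bigr]+(m_\nu-1)+O(\sigma).
\]
Next we remove the weight. Write $\prod_t\chi_t=1+\sum_t(\chi_t-1)\prod_{s<t}\chi_s$, and condition on the path up to time $t$. By (4.2.2) and (4.2.3),
\[
\Bigl\|\E_{\tilde\pi}\Bigl[(\phi_\nu-1)\prod_{t\le N}\chi_t\Bigr]\Bigr\|
\le2\sum_{k>n}\tilde\pi(\hat k)\sum_{g\ge n}|\tilde P^g\phi(\hat k)-1|=O(\sigma).
\]
Thus $m_\nu(\Psi-\Phi_N)=(m_\nu-1)(1-\Phi_N)+O(\sigma)$. Since $\|1-\Phi_N\|\le2N\sigma$ and $\nu\rho^\nu$ is bounded,
\[
\Psi=\Phi_N+O(\sigma). \tag{4.2.6}
\]

(c) The chain cannot return from $S$ to $S$ in $n$ steps or fewer. So for $g\le n$ we have $f_g\equiv-1$ on $S\times S$, whence $h_g=\sigma$ and $w_{(g)}=-a^2$. For $g>n$, (4.2.3) and (4.2.4) give $h_g=O(\sigma\rho^{g-n})$. Therefore $\eta=O(n\sigma)$. As $n^2\sigma_n$ is bounded, $\eta^2=O(\sigma)$.

If $\eta>1/10$, then $n$ is bounded and $\sigma\ge c$. In that case (4.2.5) holds because all its terms have bounded norm, by Lemma 3.2. Otherwise, by (3.5),
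\[
\Phi_N=e^{Na}-\sum_{g=1}^n(N-g)\,a^2e^{(N-g-1)a}+O(\sigma).
\]
Here $N-g-1\ge\nu/4$. We know that $\|a^2e^{Ma}\|\le\sqrt2\,\sigma/M$ and $\|1-e^{Ma}\|\le2M\sigma$. Hence, for $g\le n$,
\[
(N-g)\,a^2e^{(N-g-1)a}=\nu a^2e^{\nu a}+O(n\sigma^2+n\sigma/\nu).
\]
Also $e^{Na}=(1-na)e^{\nu a}+O(n^2\sigma^2)$. Together with (4.2.6), this proves (4.2.5).

(d) Treat $\nu$ as a real parameter in $e^{\nu a}$, and let $\theta=\nu\,d/d\nu$. Then
\[
n(a+\nu a^2)e^{\nu a}=\frac n\nu\,\theta^2e^{\nu a}. \tag{4.2.7}
\]
In $e^{\nu a}$, the coefficient of a monomial of degree $\xi$ is proportional to $\nu^\xi e^{-\nu\sigma}$. The operator $\theta^2$ multiplies it by $(\xi-\lambda)^2-\lambda$. Now (4.2.1) follows from (4.2.5).

The function $\lambda^{-1}\E|(\xi-\lambda)^2-\lambda|$ is continuous and positive. It tends to $2$ as $\lambda\to0$. As $\lambda\to\infty$ it tends to $\E|G^2-1|$, where $G$ is standard normal. So the main term in (4.2.1) is of exact order $n\sigma_n$. The last assertion follows, since $d(\nu,n)$ is nonincreasing in $n$. \qed

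\head{4.3. The largest parts}
Let $Y^{(1)}\ge Y^{(2)}\ge\cdots$ be the parts of the random composition in nonincreasing order, continued by zeros. Let $\mathcal E(\nu,\mu)$ be the distance between $(Y^{(1)},\dots,Y^{(\mu)})$ and the same vector for the Poisson model.

\begin{claim}{Theorem 4.3.1}
For both compositions, all large $\nu$ and all $1\le\mu\le\nu$,
\[
c\,\frac\mu\nu\ln\frac{2\nu}\mu\ \le\ \mathcal E(\nu,\mu)\ \le\ C\,\frac\mu\nu\ln\frac{2\nu}\mu.
\]
\end{claim}

\noindent\textbf{Proof of Theorem 4.3.1.}
We use the relations $\sigma_{n+1}\asymp\sigma_n$ and $n\asymp\ln(2/\sigma_n)$. Both choices of $n$ below satisfy $n=O(\ln\nu)$, so the remainder in (4.2.5) is $O(\sigma_n)$.

(a) For the upper bound let $M=2\mu+8\ln\nu$. If $\nu\sigma_1<M$, then $\mu\ge c\nu$ and there is nothing to prove. Otherwise take the largest $n$ with $\lambda=\nu\sigma_n\ge M$. Then
\[
n=O\Bigl(\ln\frac{2\nu}\mu\Bigr),\qquad\sigma_n=O\Bigl(\frac M\nu\Bigr)=O\Bigl(\frac\mu\nu\ln\frac{2\nu}\mu\Bigr),\qquad\PP\{\xi<\mu\}\le e^{-\lambda/8}\le\frac1\nu.
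\]
Let $\mathcal T$ send a multiset of integers above $n$ to the vector of its $\mu$ largest elements, continued by zeros if necessary. It acts on signed measures as a contraction. If two such vectors coincide and contain no zeros, then the $\mu$ largest parts coincide. So, by (4.2.5) and (4.2.7),
\[
\mathcal E(\nu,\mu)\le\frac n{2\nu}\,\|\theta^2\,\mathcal Te^{\nu a}\|+O(\sigma_n)+\frac1\nu.
\]

Let $s_1<\dots<s_\mu$ be the first $\mu$ points of a Poisson process of rate $\nu$ on $(0,\infty)$. Label a point by $k>n$ if it lies in $(\sigma_k,\sigma_{k-1}]$, and by $0$ if it exceeds $\sigma_n$. The labels have distribution $\mathcal Te^{\nu a}$, and the labelling rule does not depend on $\nu$.

The points have joint density $\nu^\mu e^{-\nu s_\mu}$, which $\theta^2$ multiplies by $(\mu-\nu s_\mu)^2-\nu s_\mu$. Since $\nu s_\mu$ has mean and variance $\mu$, we obtain $\|\theta^2\mathcal Te^{\nu a}\|\le2\mu$. The upper bound follows.

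(b) For the lower bound fix a large constant $n_0$, and take the least $n\ge n_0$ with $\lambda=\nu\sigma_n\le\mu/4$. Then $\sigma_n\asymp\mu/\nu$ and $n\asymp\ln(2\nu/\mu)$, with constants depending on $n_0$.

Let $W$ be the number of parts above $n$. Since $\lambda+\sqrt\lambda<\mu$, the event $\{(W-\lambda)^2<\lambda\}$ is determined by the $\mu$ largest parts. The variable $(\xi-\lambda)^2-\lambda$ has mean zero. So, by (4.2.5), the probabilities of this event in the two models differ by
\[
\frac n{2\nu}\,\E\bigl|(\xi-\lambda)^2-\lambda\bigr|+O(\sigma_n)\ge(cn-C)\,\sigma_n,
\]
where $c$ and $C$ do not depend on $n_0$. It remains to choose $n_0\ge2C/c$. \qed

\begin{claim}{Corollary 4.3.2}
Uniformly for $n\ge1$ and $1\le\mu\le\nu$,
\[
\PP\{Y^{(\mu)}\le n\}=\PP\{\mathrm{Poisson}(\nu\sigma_n)<\mu\}+O\Bigl(\frac\mu\nu\ln\frac{2\nu}\mu\Bigr).
\]
For every $\mu=o(\nu)$,
\[
Y^{(\mu)}=\frac{\ln(\nu/\mu)+b\ln\ln(\nu/\mu)}{\ln(1/z_*)}+O_p(1),
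\]
where $b=0$ for the Carlitz composition, $b=2$ for the cca composition, and $O_p(1)$ is bounded in probability.
\end{claim}

\noindent\textbf{Proof of Corollary 4.3.2.}
The first formula is immediate from Theorem 4.3.1. If $n$ exceeds the displayed centering by a bounded amount $y$, of either sign, then $\nu\sigma_n/\mu\asymp z_*^y$ for large $\nu$, with constants independent of $y$. By the inequalities of Markov and Chebyshev, the Poisson probability is close to $1$ for large positive $y$, and close to $0$ for large negative $y$. \qed

\end{document}
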